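\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\dd{\mathfrak{d}}
\newcommand\SL{{\rm SL}}
\newcommand\Mat{{\rm Mat}}
\newcommand\diag{{\rm diag}}
\newcommand\den{{\rm den}}

\begin{document}
\title[Approximation with prime numerators]{Diophantine approximation with prime numerators and prescribed denominators on special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
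Gorodnik and Kadyrov approximated the real points of a split simply connected group to within $n^{-\alpha}$ by rational points with a prescribed denominator $n$ and almost prime numerators. For $\SL_N$ their exponent is about $1/(4N)$. We show that for every $N\ge3$ their conclusion holds for all $\alpha<1/2$, and for no $\alpha>1/2$. For $N\ge 40$ we can also make every numerator a prime, up to unavoidable factors $2$. This is unconditional for $\alpha<3/8$, and holds for all $\alpha<1/2$ under the generalised Riemann hypothesis. With three prime factors in place of one, it is unconditional for all $\alpha<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of points of $\SL_N(\R)$ by points of $\SL_N(\Q)$ whose denominator is given in advance and whose numerators have few prime factors. The denominator $\den(z)$ of a rational matrix $z$ is the least $n\ge1$ such that $nz$ is integral, and the entries of $nz$ are the numerators of $z$. By an $r$-prime we mean a product of at most $r$ primes. Distances on $\SL_N(\R)$ are measured by a right invariant Riemannian metric $d$.

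Gorodnik and Kadyrov \cite{GK} studied this problem on split simply connected $\Q$-simple groups. They found $\alpha>0$ and $r$ such that, for all large admissible $n$, every real point lies within $n^{-\alpha}$ of a point of denominator $n$ at which a given polynomial takes an $r$-prime value. Their proof rests on the automorphic spectral gap, as does the related work \cite{GGN}. For $\SL_N$ with $N\ge 3$ the relevant integrability exponent is exactly $2(N-1)$ (see \cite[\S2]{JK}), so this method leads to exponents of order $1/N$. In particular, \cite{GK} requires
$$
\alpha<\frac{N}{4(N^2-1)}.
$$

More is known if the numerators are unrestricted and the denominator is only required to divide $n$. One then looks for integral matrices of determinant $n^N$, a problem going back to Tijdeman \cite{Tij}. Harman \cite{Har} obtained every exponent below $1/4$ for $N\ge3$, and the work of Sardari \cite{Sar} gives every exponent below $1/3$ for $N=2$. We refer to \cite[\S1]{KV} for an account of these results, and to \cite{Gao} for prescribed Smith normal forms. In another direction, Nevo and Sarnak \cite[Th.~1.4]{NS} proved that for $N\ge3$ the matrices with prime entries are Zariski dense among those of a fixed nonzero determinant divisible by $2^{N-1}$. Their theorem says nothing about approximation in the real topology.

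\begin{question}
{\it What is the best exponent in the theorem of Gorodnik and Kadyrov for $\SL_N$? Can the almost primes be replaced by primes?}
\end{question}

Let $f$ be a nonconstant integral polynomial on $\Mat_N$ which does not vanish identically on $\SL_N$; no irreducibility is assumed. As in \cite{GK}, let $\Delta_n(f)$ be the positive integer coprime to $n$ that generates the ideal of $\Z[1/n]$ spanned by the values of $f$ on $\SL_N(\Z[1/n])$. Let $\delta_n(f)$ be its number of prime factors, counted with multiplicity.

Our first result determines the best exponent for all $N\ge3$.

\begin{thm}\label{thm:main}
Let $\alpha_0=1/2$ if $N\ge3$ and $\alpha_0=1/3$ if $N=2$, and let $0<\alpha<\alpha_0$. For every $x\in\SL_N(\R)$ and every $n\ge n_0(\alpha,f,x)$ there is $z\in\SL_N(\Q)$ with
\begin{equation}\label{eq:goal}
d(x,z)\le n^{-\alpha},\qquad \den(z)=n,
\end{equation}
such that $f(z)$ is $r$-prime in $\Z[1/n]$, where
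$$
r=\delta_n(f)+\left\lceil\frac{C_N(\deg f)^2}{\alpha_0-\alpha}\right\rceil
$$
and $C_N$ depends only on $N$. The threshold $n_0$ is uniform for $x$ in bounded sets.

Conversely, if $N\ge 2$ and $\alpha>1/2$, then for a dense set of $x$ there are infinitely many primes $n$ for which \eqref{eq:goal} has no solution.
\end{thm}

Prime numerators meet a parity obstruction. If $n=\den(z)$ is odd, then $nz$ is invertible modulo $2$. A matrix with $k$ even entries has rank at most $k+1$ modulo $2$, so at least $N-1$ numerators are even. We therefore put
$$
\nu_{ik}=\begin{cases}2&\text{if $n$ is odd and $i=k\ge2$,}\\ 1&\text{otherwise,}\end{cases}
$$
and say that $z$ has \emph{prime numerators} if each of the $N^2$ numbers $|nz_{ik}|/\nu_{ik}$ is a prime. We define \emph{$3$-prime numerators} in the same way. We write GRH for the Riemann hypothesis for Dirichlet $L$-functions.

\begin{thm}\label{thm:prime}
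Let $N\ge6$ and
$$
0<\alpha<\min\left\{\frac12,\frac{N-5}{70}\right\}.
$$
For every $x\in\SL_N(\R)$ and every $n\ge n_0(\alpha,x)$ there is $z\in\SL_N(\Q)$ with $3$-prime numerators which satisfies \eqref{eq:goal}. If in addition $\alpha<3/8$, or if GRH holds, then $z$ can be chosen with prime numerators. The threshold $n_0$ is uniform for $x$ in bounded sets.
\end{thm}

Thus, under GRH and for $N\ge40$, the exponent and the number of prime factors are optimal at the same time. For small $N$ we obtain prime numerators without a rate. This answers \cite[Question~1.1]{GK} for every $N\ge3$ with the least possible number of prime factors.

\begin{thm}\label{thm:dense}
Let $N\ge3$ and let $\mathcal O\subset\SL_N(\R)$ be open and nonempty. For every sufficiently large prime $n$, the set $\mathcal O$ contains a rational point with denominator $n$ and prime numerators.
\end{thm}

\begin{remark}
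Prime numerators with exponent $\alpha$ imply that the gaps between primes of size $X$ are $O(X^{1-\alpha})$. So removing GRH from Theorem \ref{thm:prime} would require gaps $X^{1/2+o(1)}$, which are not known. The number $3/8$ comes only from the exponential sum estimate \eqref{eq:mstt} for intervals of length $X^{5/8+\eta}$. Gowers uniformity of the primes was recently proved in intervals of length $X^{3/5+\eta}$ \cite{MPPTW}. We do not use this, but \eqref{eq:mstt} in that range would replace $3/8$ by $2/5$ with no change in the proof.
\end{remark}

We do not treat groups other than $\SL_N$. The best exponent for $N=2$, which lies in $[1/3,1/2]$, remains open.

\section{Initial set-up}

Throughout, $p$ is a prime, $0<\alpha<1/2$, the point $x$ lies in a fixed compact subset of $\SL_N(\R)$, and $n$ is large. Implied constants may depend on this compact set and on $N,\alpha,f$, but not on $x$ or $n$. ``Bounded'' means $O(1)$. We put
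$$
\epsilon=n^{-\alpha},\qquad H=\epsilon n,\qquad K=\epsilon\sqrt n,\qquad \LL=\log n,
$$
and write $|\cdot|$ for the maximum norm. On bounded sets $d(x,z)\asymp|x-z|$, and our ranges for $\alpha$ are open. Hence we may look for $z=A/n$ with
\begin{equation}\label{eq:A}
A\in\Mat_N(\Z),\qquad \det A=n^N,\qquad |A-nx|\ll H.
\end{equation}

For an integral matrix $B$, let $\dd(B)$ be the greatest common divisor of its maximal minors. We call $B$ \emph{primitive} if $\dd(B)=1$. A real matrix is \emph{well conditioned} if all its singular values are $\asymp1$. A \emph{box} is the set of integral points in a product of intervals, and a \emph{cube} is a box with equal sides.

A quantity is \emph{negligible} if it is $O_\omega(\LL^{-\omega})$ for every $\omega>0$. A real function $\phi$ on $\Z$, supported in an interval of length $O(H)$, is \emph{flat} if $\phi\ll\LL^{O(1)}$ and $H^{-1}\sup_\xi|\hat\phi(\xi)|$ is negligible. Here $\hat\phi(\xi)=\sum_y\phi(y)e(\xi y)$ and $e(\xi)=e^{2\pi i\xi}$. Finally, $\RR$ is the set of integers without prime factors up to
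$$
R=n^{1/\log\log n}.
$$

\subsection*{Outline of the proof}
As in \cite{NS} and \cite{KV}, we choose some rows first and then solve for the others. We choose the first rows in pairs that are proportional modulo $n$, which costs an error $O(\sqrt n)$. The integral points in their span then have a basis of vectors of length $\asymp\sqrt n$, so the remaining rows can be adjusted to the same precision. This is done in Section \ref{sec:lattice}. Together with the sieve estimates of Section \ref{sec:sieve}, it gives Theorem \ref{thm:main}.

For Theorem \ref{thm:prime} we make the construction random. In Section \ref{sec:counting} we show that suitable pairs of rows are then about as widely spread as if there were no determinant equation. In Section \ref{sec:average} we deduce that flat functions of the entries have negligible averages. This allows us to pass from $\RR$ to the primes one entry at a time. The idea of replacing the primes by a model through the Cauchy--Schwarz inequality is taken from the work of Green and Tao \cite{GT}. Section \ref{sec:end} completes the proofs.

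\section{Lattice constructions}\label{sec:lattice}

\begin{lem}\label{l:lattice}
Let $s\le N$, and let $1\le Z_1\le\dots\le Z_s$ be real numbers whose product $D$ is an integer. For $t\in(\Z/D)^{s-1}$ put
$$
L_t=\{a\in\Z^s:\ a_s\equiv t_1a_1+\dots+t_{s-1}a_{s-1}\bmod D\}.
$$
For at least half of all $t$, the lattice $L_t$ is generated by the rows of a matrix $Q$ of determinant $D$ such that $Q\,\diag(Z_k)^{-1}$ is well conditioned.
\end{lem}

\begin{proof}
The case $s=1$ is trivial. Let $\eta=3^{-s}/2$. If $0\ne a\in L_t$ and $|a_k|\le\eta Z_k$ for all $k$, then $a'=(a_1,\dots,a_{s-1})\neq0$, because $Z_s\le D$. For a given $a'$ and random $t$, the residue $t\cdot a'$ is uniformly distributed on the multiples of $\gcd(a',D)\le\eta Z_s$. So it has a representative in $[-\eta Z_s,\eta Z_s]$ with probability at most $3\eta Z_s/D$. There are at most $3^{s-1}D/Z_s$ choices of $a'$. Hence, for at least half of all $t$, the unimodular lattice $L_t\,\diag(Z_k)^{-1}$ has no nonzero vector of norm at most $\eta$. A reduced basis of it gives $Q$.
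\end{proof}

Take $s=2$ and $Z_1=Z_2=\sqrt n$. We obtain a set $\mathcal T$ of at least $n/2$ residues modulo $n$ and, for $t\in\mathcal T$, a matrix $P_t$ of determinant $n$ whose columns generate $L_t$, with $n^{-1/2}P_t$ well conditioned. The entries of $P_t$ are coprime, since $(1,t)\in L_t$.

Write $N=j+m$ with $j\ge2$ even and $m\ge1$. The first $j$ and the last $m$ rows of a matrix $A$ are denoted by $A^{\rm top}$ and $A^{\rm bot}$. Put
$$
P=\diag(P_t,\dots,P_t)\in\Mat_j(\Z),\qquad M=n^N/\det P=n^{(N+m)/2},
$$
and let $\mathcal B_t\subset\Mat_{j\times N}(\Z)$ be the cube of side $K$ centred at $nP^{-1}x^{\rm top}$. For $B\in\mathcal B_t$ we have $|PB-nx^{\rm top}|\ll H$, and $n^{-1/2}B$ is well conditioned.

\begin{lem}\label{l:rows}
Let $B\in\mathcal B_t$ be primitive. There are an integral matrix $G$ with $\det\binom BG=1$, numbers $Y_1,\dots,Y_m\gg n$ with product $\asymp M$, and $\Phi^*\in\Mat_m(\R)$ of determinant $M$ with $\Phi^*\diag(Y_k)^{-1}$ well conditioned, such that the following holds. If $\Phi\in\Mat_m(\Z)$ satisfies
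\begin{equation}\label{eq:Phi}
\det\Phi=M,\qquad |\Phi_{ik}-\Phi^*_{ik}|\ll\epsilon Y_k,
\end{equation}
then, for all $U$ in some cube of side $K$ in $\Mat_{m\times j}(\Z)$, the matrix
\begin{equation}\label{eq:form}
A=\begin{pmatrix}PB\\ UB+\Phi G\end{pmatrix}
\end{equation}
satisfies \eqref{eq:A}. The $Y_k$ may be listed in any order.
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\R^N$ whose kernel is the row space of $B$. The lattice $\pi(\Z^N)$ has covolume $\asymp n^{-j/2}$ and is generated by vectors of length at most one. So it has a reduced basis $\gamma_1,\dots,\gamma_m$ with $|\gamma_k|\ll1$ and $\prod|\gamma_k|\asymp n^{-j/2}$. Lift this basis, in any order, to the rows of $G$, changing one sign if necessary. Put $Y_k=n/|\gamma_k|$.

Consider the matrix with rows $PB$ and $nx^{\rm bot}$. Multiplying its last row by $1+O(\epsilon)$ makes its determinant $n^N$. The result has the form \eqref{eq:form} with real $U^*,\Phi^*$, and $\det\Phi^*=M$. Applying $\pi$ gives $\Phi^*_{ik}\ll Y_k$, so $\Phi^*\diag(Y_k)^{-1}$ is well conditioned.

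Under \eqref{eq:Phi}, the rows of $(\Phi-\Phi^*)G$ have projections of size $O(H)$. Thus $(\Phi-\Phi^*)G=U_1B+O(H)$ with $U_1$ real. As $K|B|\ll H$, the cube centred at $U^*-U_1$ has the required property.
\end{proof}

To solve \eqref{eq:Phi} we argue in the same way with columns. Let $m\ge2$. Suppose that $S_1,\dots,S_{m-1}>0$ and $Q\in\Mat_{m-1}(\Z)$ satisfy
\begin{equation}\label{eq:Q}
\det Q\mid M,\qquad \diag(S_k)\,Q\,\diag(Y_1,\dots,Y_{m-1})^{-1}\ \text{is well conditioned}.
\end{equation}
Write $\Phi^*=(C^*Q\,|\,c^*)$, where $c^*$ is the last column. Let $\mathcal C\subset\Mat_{m\times(m-1)}(\Z)$ be the box centred at $C^*$ with sides $\epsilon S_k$ in the $k$-th column. Put $\tilde C=C\,\diag(S_k)^{-1}$. For $C\in\mathcal C$ the matrix $(\tilde C\,|\,c^*/Y_m)$ is well conditioned.

\begin{lem}\label{l:columns}
Let $C\in\mathcal C$ be primitive. The integral solutions $c$ of $\det(CQ\,|\,c)=M$ are the vectors $c_0+C\mu$ with $\mu\in\Z^{m-1}$, for some $c_0\in\Z^m$. The matrix $\Phi=(CQ\,|\,c)$ satisfies \eqref{eq:Phi} for all $\mu$ in a box with sides $\epsilon Y_m/S_k$.
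\end{lem}

\begin{proof}
The equation $\det(C\,|\,c)=M/\det Q$ is linear in $c$ with coprime coefficients, and the columns of $C$ form a basis of the integral solutions of the homogeneous equation. This gives the first claim. The $k$-th column of $(C-C^*)Q$ is $O(\epsilon Y_k)$, so there is a real solution $(1+O(\epsilon))c^*=c_0+C\mu^*$. The $k$-th column of $C$ is $O(S_k)$, so we may centre the box at $\mu^*$.
\end{proof}

The same parametrisations hold modulo any $W$ coprime to $n$. Every matrix over $\Z/W$ with top rows $PB$ and determinant $n^N$ has the form \eqref{eq:form} with $\det\Phi=M$, and every solution of $\det(CQ\,|\,c)=M$ over $\Z/W$ has the form $c_0+C\mu$.

\section{Sieve estimates}\label{sec:sieve}

\begin{lem}\label{l:sieve}
Fix $s,\kappa\ge1$ and $\delta>0$. Let $\mathcal K$ be the intersection of a box in $\Z^s$, with all sides $\gg n^\delta$, and a residue class to a bounded modulus $W$.
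\begin{enumerate}
\item[(i)] For each $p\nmid W$, let $F_p$ be a polynomial over $\F_p$ of degree at most $\kappa$ which is nonzero at some point of $\F_p^s$. Then a proportion $\gg\LL^{-\kappa}$ of the $y\in\mathcal K$ satisfy $F_p(y)\neq0$ for all $p\nmid W$ such that $p\le n^{\eta_s\delta/\kappa}$ or $p\mid n$. Here $\eta_s>0$ depends only on $s$.
\item[(ii)] Suppose that $\mathcal K$ consists of non-square matrices with entries $\ll n^{O(1)}$, and fix $0<\eta\le\delta$. The proportion of $B\in\mathcal K$ for which some prime $p>n^\eta$ divides $\dd(B)$ is $O(\LL n^{-\eta})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The density $\vartheta(p)$ of the zeros of $F_p$ is at most $\min(\kappa/p,1-p^{-s})$. Hence $\vartheta$ satisfies the sieve axiom of dimension $\kappa$ with a constant $\mathbf K=e^{O(s\kappa)}$. For squarefree $q$ coprime to $W$, the proportion of $y$ with $F_p(y)=0$ for all $p\mid q$ is $\prod_{p\mid q}\vartheta(p)+O(qn^{-\delta})$.

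We use the fundamental lemma \cite[Lemma~6.8]{FI} with level $n^{\delta/3}$ and sift by the primes up to $n^{\delta/(3u)}$, where $u\ge9\kappa+1$. The surviving proportion is at least
$$
(1-e^{9\kappa-u}\mathbf K^{10})\prod_p(1-\vartheta(p))-O(n^{-\delta/3}).
$$
This is $\gg\LL^{-\kappa}$ when $u$ is a large multiple of $s\kappa$. Each of the $O(\LL)$ larger primes $p\mid n$ removes a proportion $O(p^{-1}+n^{-\delta})$, by the Schwartz--Zippel lemma.

(ii) Suppose that $p\mid\dd(B)$. Take a minor $\Delta_0$ of largest size which is not divisible by $p$, allowing the empty minor. As $B$ is not square, $\Delta_0$ can be bordered in two ways, giving minors $\Delta_1,\Delta_2$ divisible by $p$. Each of them is linear, with coefficient $\pm\Delta_0$, in a corner entry that does not occur in the other.

Fix the positions of these minors. The event $\Delta_0\ne0=\Delta_1$ has probability $O(n^{-\delta})$. If $\Delta_1\neq0$, it has $O(\LL)$ prime factors. Varying the corner of $\Delta_2$, we see that each such factor $p>n^\eta$ with $p\nmid\Delta_0$ divides $\Delta_2$ with probability $O(n^{-\eta})$.
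\end{proof}

For non-square matrices, part (ii) lets us add primitivity to the conclusion of part (i), provided that the residue class and the conditions $F_p\neq0$ force full rank at the primes concerned.

The next lemma contains all the information on primes needed for Theorem \ref{thm:prime}.

\begin{lem}\label{l:model}
Let $I=(X,X+H_0]$, where $H_0\asymp H$ and $n^\eta H\ll X\ll n$ for a fixed $\eta>0$. Let $\mathcal S$ be the set of $3$-primes coprime to $n$. If $\alpha<3/8$ or GRH holds, $\mathcal S$ may instead be the set of primes not dividing $n$. Then there is a flat function $g$ supported on $I$ such that
$$
1_\RR\le\LL^2\,1_{\mathcal S}+g\quad\text{on }I.
$$
\end{lem}

\begin{proof}
All functions below are restricted to $I$. Higher prime powers, and multiples of primes $p\mid n$ with $p>n^{1/4}$, make up a negligible proportion of $I$. Their contribution can be absorbed in $g$.

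\emph{Primes, $\alpha<3/8$.} Let $\Pi$ be the product of the primes below $\exp((\log X)^{1/10})$, and let $\Lambda^\sharp(y)=\frac{\Pi}{\varphi(\Pi)}1_{(y,\Pi)=1}$. Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite[Th.~1.1(ii)]{MSTT}, extending work of Zhan \cite{Zhan}, proved that
\begin{equation}\label{eq:mstt}
\sup_\xi\Big|\sum_{X<y\le X+H_0}(\Lambda-\Lambda^\sharp)(y)e(\xi y)\Big|\ll_{\omega,\eta'}H_0(\log X)^{-\omega}
\end{equation}
for all $\omega,\eta'>0$ and $X^{5/8+\eta'}\le H_0\le X^{1-\eta'}$. Thus $\Lambda^\sharp-\Lambda$ is flat. As $1_\RR\le\Lambda^\sharp$, the claim follows.

For the other two cases put $\delta=1/2-\alpha$. The fundamental lemma holds with relative error $O(u^{-u/2})$ \cite[Th.~19.1]{Kou}, which is negligible for $u=\frac\delta4\log\log n$. It provides a function $\beta(y)=\sum_{k\mid y}\beta_k$ for which $H^{-1}\sum_I|\beta-1_\RR|$ is negligible. Here $|\beta_k|\le1$, and $k\le n^{\delta/4}$ is composed of primes up to $R$.

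Given $\omega$, call $\xi$ \emph{major} if $|\xi-a/q|\le\LL^\omega/H$ for some fraction with $q\le\LL^\omega$, and \emph{minor} otherwise. We shall use two facts.
\begin{enumerate}
\item[(a)] If $\phi(y)=\sum_{k\mid y}\phi_k$ with $k\le Hn^{-\delta/4}$ and $\phi_k\ll\LL^{O(1)}$, then $\hat\phi(\xi)\ll H\LL^{O(1)-\omega}$ for minor $\xi$.
\item[(b)] If $H^{-1}\sum\phi$ is negligible over all progressions in $I$ of modulus at most $\LL^\omega$, then $H^{-1}\hat\phi(\xi)$ is negligible for major $\xi$.
\end{enumerate}
For (a), Dirichlet's theorem gives a reduced fraction with $|\xi-a/q|\le q^{-2}$ and $\LL^\omega<q\le H\LL^{-\omega}$. We then apply Vinogradov's bound $\sum_{k\le D}\min(H/k,\|k\xi\|^{-1})\ll(H/q+D+q)\LL$ \cite[Lemma~13.7]{IK}. Fact (b) is partial summation.

\emph{$3$-primes.} Let $\lambda_l$ be the lower bound weights of the linear sieve \cite[Ch.~12]{FI}, of level $n^{1/2+\delta/2}$, for the primes in $(R,n^{1/4+\delta/8})$. The sieve parameter is a constant greater than $2$, so $\bar\lambda=\sum\lambda_l/l\gg\LL^{-1}$. Put $\lambda(y)=\sum_{l\mid y}\lambda_l$. Each $y\in I$ has $O(\log\log n)$ prime factors above $R$, so $\lambda(y)\ll\LL^{O(1)}$.

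Fact (a) applies to $\beta\cdot(\lambda-\bar\lambda)$. Fact (b) applies as well. Indeed, in a progression of modulus $q\le\LL^\omega$ the number of multiples of $kl$ is $l^{-1}$ times the number of multiples of $k$, up to $O(1)$, because $(l,kq)=1$. Hence $1_\RR\cdot(\lambda-\bar\lambda)$ is flat. Now $1_\RR\lambda$ is at most the indicator of the integers without prime factors below $n^{1/4+\delta/8}$, and in $I$ these are $3$-primes. Dividing by $\bar\lambda$ gives the claim.

\emph{Primes under GRH.} Write $\xi=a/q+\zeta$ with $(a,q)=1$, $q\le K$ and $|\zeta|\le1/(qK)$. Split $I$ into intervals of length $\asymp H'=K^{1/4}\sqrt{qX}$, noting that $H'\ll H$. On each of them, Taylor's formula shows that $e(\zeta y)$ is a constant multiple of $y^{i\tau}$ up to an error $O(|\zeta|H'^2/X)=O(K^{-1/2})$, where $\tau\ll n$. Expand $e(ay/q)$ in characters modulo $q$; the absolute values of the coefficients sum to at most $\sqrt q$. GRH gives
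$$
\sum_{y\le Y}\Lambda(y)\chi(y)y^{i\tau}=1_{\chi=\chi_0}\frac{Y^{1+i\tau}}{1+i\tau}+O(\sqrt X\LL^3)\qquad(Y\ll X).
$$
It follows that
$$
\hat\Lambda(\xi)=\frac{\mu(q)}{\varphi(q)}\int_Ie(\zeta y)\,dy+O(HK^{-1/4}\LL^3),
$$
which is $O(H\LL^{1-\omega})$ for minor $\xi$.

Put $\Lambda_R=\prod_{p\le R}(1-1/p)^{-1}1_\RR$. Its transform at minor $\xi$ is controlled by (a), applied to $\beta$. On a class $a$ modulo $q\le\LL^\omega$, in an interval $I'\subset I$, both $\Lambda_R$ and $\Lambda$ have sum $1_{(a,q)=1}|I'|/\varphi(q)$ up to a negligible multiple of $H$. This follows from the fundamental lemma and from GRH respectively. By (b), $\Lambda_R-\Lambda$ is flat, and the claim follows from $1_\RR\le\Lambda_R$.
\end{proof}

\section{Counting estimates}\label{sec:counting}

In this section and the next, $N$ and $\alpha$ are as in Theorem \ref{thm:prime}, and $m\in\{4,5\}$ has the parity of $N$.

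\begin{prop}\label{p:pairs}
Let $W$ be bounded and coprime to $n$, and let $A^\circ\in\Mat_N(\Z/W)$ have determinant $n^N$. Let $\Theta_1,\dots,\Theta_N$ be bounded integral $2\times m$ matrices of rank two. Suppose that $B\in\mathcal B_t$ is primitive and $PB\equiv(A^\circ)^{\rm top}\bmod W$. Then there is a random matrix $A$ satisfying \eqref{eq:A}, $A^{\rm top}=PB$ and $A\equiv A^\circ\bmod W$, such that each $\Theta_iA^{\rm bot}$ takes any given value with probability
$$
\ll\LL^{O(1)}H^{-2N}.
$$
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $Q$.} Apply Lemma \ref{l:rows} with $Y_1\le\dots\le Y_m$. Since $(N-m)/(2m)\ge(N-5)/10>7\alpha$ and $Y_m\gg M^{1/m}$, we have $\epsilon Y_m\ge n\epsilon^{-6}$.

For $S\ge\epsilon^{-2}$ and $k<m$, put
$$
S_k=\min(S,Y_k),\qquad Z_k=Y_k/S_k,\qquad D=Z_1\cdots Z_{m-1}.
$$
As $S$ grows, $D$ decreases continuously to $1$. Take the least $S\ge\epsilon^{-2}$ for which $D\in\{1,n,n^2,\dots\}$. Then $D\mid M$ and $\prod S_k\le n\epsilon^{-2(m-1)}$. Since every $Y_k$ exceeds $\epsilon^{-2}$, we get
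\begin{equation}\label{eq:S}
S_k\ge\epsilon^{-2},\qquad S_kS_lS_h\le\epsilon Y_m\quad\text{for distinct }k,l,h.
\end{equation}

Consider the lattices $L_\tau\subset\Z^{m-1}$ with $\tau\in(\Z/D)^{m-2}$. Call an index $k$ large if $Z_k>1$. The large indices come last, and they have $S_k=S$. By Lemma \ref{l:lattice}, for at least half of all $\tau$ the part of $L_\tau$ supported on the large indices has a basis whose $l$-th coordinates are $O(Z_l)$. Choose $\tau$ uniformly among these. For each other index $k$, take a vector of $L_\tau$ which equals the $k$-th unit vector outside the large indices, and reduce it modulo this basis.

Together these vectors generate $L_\tau$ and form a matrix $Q$ with $\det Q=D$ and $Q_{kl}\ll Y_l/S_k$. So \eqref{eq:Q} holds. As $m-2\ge2$, the lattice $L_\tau$ projects onto $\Z^2$ in the first two coordinates. Therefore the map
$$
C\longmapsto C'=\text{the first two columns of }CQ
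$$
takes $\Mat_{m\times(m-1)}(\Z)$ onto $\Mat_{m\times2}(\Z)$.

\emph{Step 2: the choice of $C$.} Let $U^\circ,\Phi^\circ$ correspond to $A^\circ$ under \eqref{eq:form}. Put $\Delta_i=\det(\Theta_iC')$, which is a multiple of $\dd(\Theta_iC)$. Let $\rho_i$ be the smaller singular value of $\Theta_i\tilde C$. The larger one is $\asymp1$, because $\tilde C$ is well conditioned and its image is a hyperplane.

We claim that a proportion $\gg\LL^{-O(1)}$ of the $C\in\mathcal C$ are primitive, make $CQ$ congruent modulo $W$ to the first $m-1$ columns of $\Phi^\circ$, and satisfy
\begin{equation}\label{eq:C}
\dd(\Theta_iC)\ll1,\qquad\gcd(\Delta_i,D)\ll1,\qquad\rho_i\ge\epsilon\LL^{-O(1)}\qquad(1\le i\le N).
\end{equation}

Let $W'$ be the product of $W$, the primes up to $N^2$, and the numbers $\dd(\Theta_i)$. Fix a class of $C$ modulo $W'$ which satisfies the congruence and has full rank at every $p\mid W'$. The corresponding class of $C'$ has a bounded representative with $\prod\Delta_i\neq0$. Lift it to a matrix $C$ in our class, and refine the class to that of this lift modulo a large bounded power of $W'$. On the refined class, the valuations of the $\Delta_i$ at the primes dividing $W'$ are bounded.

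For $p\nmid W'$, let $F_p$ be the product of $\prod\Delta_i$ and a maximal minor of $C$. This is a nonzero polynomial of degree at most $2N+4<p$, so Lemma \ref{l:sieve}(i) applies. Apply Lemma \ref{l:sieve}(ii) to $C$ and to each $\Theta_iC$. The latter is allowed because the law of $\Theta_iC$ is bounded by a constant times the uniform law on a box with sides $\asymp\epsilon S_k$. This gives everything except the bound for $\rho_i$.

Some entry of $\Theta_i\tilde C$ has size $\asymp1$ throughout $\mathcal C$. A $2\times2$ minor containing it is $O(\rho_i)$, and is linear in the opposite entry with a coefficient of size $\asymp1$. So $\rho_i<\eta\epsilon$ holds for a proportion $O(\eta+\epsilon)$ of $\mathcal C$. Taking for $\eta$ a large negative power of $\LL$ proves the claim.

Choose $C$ uniformly among these matrices. Then choose $\mu$ and $U$ uniformly in the boxes of Lemmas \ref{l:columns} and \ref{l:rows}, within classes modulo $W$ that give $A\equiv A^\circ$. This defines $A$.

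\emph{Step 3: the probability bound.} Fix $i$ and drop it from the notation. Since $\binom BG$ is unimodular, prescribing $\Theta A^{\rm bot}$ prescribes $\Theta U$, $\Theta CQ$ and $\Theta c$. Given the earlier choices, the prescribed $\Theta U$ has probability $O(K^{-2j})$.

Both rows of the prescribed $\Theta CQ$ must lie in $L_\tau$. These are two linear congruences in $\tau_1,\tau_2$ with determinant $\Delta$. By \eqref{eq:C} they hold with probability $O(D^{-2})$. Fix such a $\tau$. Then $\Theta C$, and hence $\rho$, is prescribed. We prove two estimates.
\begin{enumerate}
\item[(a)] Given $C$, the prescribed $\Theta c$ has probability $O(\rho^{-1}(\epsilon Y_m)^{-2})$.
\item[(b)] The proportion of $C\in\mathcal C$ which have the prescribed $\Theta C$ and allow the prescribed $\Theta c$ is $O\big((\rho+\epsilon)\prod(\epsilon S_k)^{-2}\big)$.
\end{enumerate}

For (a), choose columns $k,l$ on which the minor of $\Theta\tilde C$ has size $\asymp\rho$. The corresponding minor $\Gamma$ of $\Theta C$ has size $\asymp\rho S_kS_l$. The integral kernel of $\Theta C$ projects injectively to the other $m-3$ coordinates. Its image has index $|\Gamma|/\dd(\Theta C)\asymp|\Gamma|$ and contains $\Gamma\Z^{m-3}$. By \eqref{eq:S}, the sides of the box for $\mu$ in these coordinates are $\gg|\Gamma|$. So a coset of the kernel has probability
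$$
\ll\frac1{|\Gamma|}\cdot\frac{S_k}{\epsilon Y_m}\cdot\frac{S_l}{\epsilon Y_m},
$$
which proves (a).

For (b), fix one attainable column $c_1$ with the prescribed image under $\Theta$, and put $\psi(C)=\det(\tilde C\,|\,c_1/Y_m)$. Let $(C,c)$ be any attainable pair with the prescribed images. Then $v=(c-c_1)/Y_m$ lies in $\ker\Theta$ and $|v|\ll\epsilon$. Some vector of length $\asymp1$ in the row space of $\Theta$ has product $O(\rho)$ with $\tilde C$, and its product with $v$ is zero. Thus $\det(\tilde C\,|\,v)\ll\rho\epsilon$. Since $\det(C\,|\,c)=M/D$, the number $\psi(C)$ lies in a fixed interval of length $O(\rho\epsilon)$.

Now $\ker\Theta$ contains two independent bounded integral vectors. Expand them in the columns of the well conditioned matrix $(\tilde C^*\,|\,c^*/Y_m)$. One of them, say $v_0$, has a coefficient of size $\asymp1$ at some index $k<m$. Adding $v_0$ repeatedly to the $k$-th column of $C$ preserves $\Theta C$ and, by Cramer's rule, changes $\psi$ in equal steps of size $\asymp1/S_k$. So each line in this direction contains $O(1+\rho\epsilon S_k)$ of the matrices being counted. The matrices with the prescribed $\Theta C$ lie on $O\big((\epsilon S_k)^{-1}\prod_l(\epsilon S_l)^{m-2}\big)$ such lines. As $(\epsilon S_k)^{-1}\le\epsilon$ by \eqref{eq:S}, this proves (b).

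Multiplying these bounds and using \eqref{eq:C}, we find that the probability is
$$
\ll\LL^{O(1)}\frac{\rho+\epsilon}\rho\Big(K^j\epsilon^mDY_m\prod S_k\Big)^{-2}\ll\LL^{O(1)}(K^j\epsilon^mM)^{-2}.
$$
Since $K^j\epsilon^mM=H^N$, the proposition follows.
\end{proof}

\section{Averaging operators}\label{sec:average}

We first choose coordinates in which every row of the matrix can be moved.

\begin{lem}\label{l:E}
There are a column $\sigma\in\{\pm1\}^N$ and a bounded $E\in\SL_N(\Z)$ such that the first two rows $u,u'$ of $E^{-1}$ have the following properties.
\begin{enumerate}
\item[(i)] $u\sigma=u'\sigma=0$.
\item[(ii)] $|ux_k|+|u'x_k|\gg1$ for every column $x_k$ of $x$.
\item[(iii)] For every $i$ there are $i'\ne i$ and a bounded $v\in\Z^N$ with support $\{i,i'\}$ and $uv=u'v=0$, such that rows $i,i'$ of the last $m$ columns of $E$ form a matrix $\Theta_i$ of rank two.
\end{enumerate}
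\end{lem}

\begin{proof}
By compactness it suffices to treat one $x$. Partition $\{1,\dots,N\}$ into sets $J,J'$ of size at least $3$. We need $\sigma$ such that no column of $x$ is a multiple of $\sigma|_J$ on $J$ and also a multiple of $\sigma|_{J'}$ on $J'$.

Suppose that $a\le|J|$ columns are supported on $J$, and $a'\le|J'|$ on $J'$. Up to sign there are $2^{|J|-1}\ge|J|+1$ sign patterns on $J$, and similarly on $J'$. So these columns leave at least
$$
(|J|+1-a)(|J'|+1-a')>N-a-a'
$$
pairs of patterns. Each other column excludes at most one pair, so $\sigma$ exists.

A lattice is not covered by finitely many subspaces of smaller rank. Hence there is a primitive $u$ with support exactly $J$ and $u\sigma=0$, such that $ux_k\neq0$ whenever $x_k|_J$ is not a multiple of $\sigma|_J$. Choose $u'$ in the same way on $J'$. Then (i) and (ii) hold, and $u,u'$ extend to a matrix $E^{-1}\in\SL_N(\Z)$.

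For (iii), take $i'\neq i$ in the same part as $i$. Then $v$ exists. As the part has a third element, the coordinates $i,i'$ are independent on $\ker u\cap\ker u'$. The last $N-2$ columns of $E$ form a basis of this lattice, and we may change this basis by any element of the Zariski dense group $\SL_{N-2}(\Z)$. A suitable change gives every $\Theta_i$ rank two.
\end{proof}

Let $w$ be the product of the primes up to $N^2$ that divide $n$, and put $n'=n/w$. Let $W$ be the largest divisor of $2\prod_{p\le N^2}p$ coprime to $n$. Let $\gamma_0$ be the matrix with $2$ in the positions $(i,i)$, $i\ge2$, and $1$ elsewhere. Then $\det\gamma_0=1$. Multiply its first row by $n^N$ and call the result $A^\circ$.

We apply Sections \ref{sec:lattice} and \ref{sec:counting} with $n'$, $E^{-1}x$ and $(wE)^{-1}A^\circ$ in place of $n$, $x$ and $A^\circ$. This changes $\epsilon,H,K$ only by bounded factors. Choose $t\in\mathcal T$ uniformly. Next choose $B$ uniformly among the primitive elements of $\mathcal B_t$ which satisfy the congruence in Proposition \ref{p:pairs} and
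\begin{equation}\label{eq:B}
p\nmid B_{11}B_{12}\cdots B_{1N}\qquad\text{for all }p\le R,\ p\nmid W.
\end{equation}
These form a proportion $\gg\LL^{-O(1)}$ of $\mathcal B_t$, by Lemma \ref{l:sieve} with $F_p$ the product of $B_{11}\cdots B_{1N}$ and a maximal minor. Finally let $A'$ be the random matrix of Proposition \ref{p:pairs}, and put $A_0=wEA'$. Then $A_0$ satisfies \eqref{eq:A}, and
$$
A_0\equiv A^\circ\bmod W,\qquad A_0\equiv0\bmod w.
$$

Let $B'$ consist of the first two rows of $B$, and let $b_k\in\Z^2$ be its columns. Put
$$
\mathcal V=\{V\in\Mat_{N\times2}(\Z):\ uV=u'V=0\}.
$$
For $V\in\mathcal V$, the matrix $E^{-1}(A_0+VB')$ is obtained from $wA'$ by adding rational combinations of its first two rows to the other rows. Hence
$$
\det(A_0+VB')=n^N.
$$
Fix a bounded basis of $\mathcal V$, and let $\mathcal V_K$ be the cube of side $K$ centred at $0$ in these coordinates. Let $I_{ik}$ be intervals of length $\asymp H$ centred at $nx_{ik}$, long enough to contain the entries of $A_0+VB'$ for all $V\in\mathcal V_K$. For real functions $\phi_{ik}$ supported on $I_{ik}$, define
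$$
\mathcal A(\phi)=K^{-2(N-2)}\,\E\sum_{V\in\mathcal V}\ \prod_{i,k}\phi_{ik}\big((A_0+VB')_{ik}\big).
$$

\begin{lem}\label{l:lower}
If $\phi_{ik}$ is the indicator of $I_{ik}\cap\nu_{ik}\RR$ for all $i,k$, then $\mathcal A(\phi)\gg\LL^{-N^2}$.
\end{lem}

\begin{proof}
Fix $B$ and $A_0$, and restrict to $V\in\mathcal V_K$ with $V\equiv0\bmod W$. Then each entry of $A_0+VB'$ is $\nu_{ik}$ times an integer coprime to $W$. For $p\le R$ with $p\nmid W$, let $F_p(V)$ be the product of all the entries, and for larger $p$ let $F_p=1$.

At $V=(s\sigma\,|\,0)$ the entries are $(A_0)_{ik}+s\sigma_iB_{1k}$. By \eqref{eq:B} they are all nonzero modulo $p$ for some $s$: take $s=1$ if $p\mid w$, and use $p>N^2$ otherwise. Now apply Lemma \ref{l:sieve}(i).
\end{proof}

\begin{lem}\label{l:spread}
Choose $t\in\mathcal T$, then $B$ in the whole cube $\mathcal B_t$, and then rows $\mu,\mu'\in\Z^2\cap[1,K]^2$, all uniformly. Put $h=\mu-\mu'$. Let $\phi$ be flat and $r(s)=\sum_y\phi(y)\phi(y+s)$. For every $k$ and every bounded integer $a\ne0$, the quantity $H^{-1}\E|r(a\,hb_k)|$ is negligible.
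\end{lem}

\begin{proof}
Let $T=\LL^\omega$. Call $h$ good if $h\neq0$ and $|h|/\gcd(h)\ge K/T$. Each value of $h$ has probability $O(K^{-2})$. Summing over the primitive part of $h$, we see that $h$ fails to be good with probability $O(1/T)$.

Fix $s\in\Z$. The vector $y=P_t(h_2,-h_1)^{\mathsf T}\in L_t$ satisfies $|y|\ll H$ and $\det(y\,|\,P_tb_k)=n'\,hb_k$. Moreover $P_tb_k$ is within $O(H)$ of $n'(ux_k,u'x_k)^{\mathsf T}$, which has length $\asymp n$ by Lemma \ref{l:E}(ii). So $hb_k=s$ forces $y$ into a fixed strip of width $O(H^2/n)=O(K^2)$.

This strip contains $O\big((H/q)(1+K^2/q)\big)$ nonzero points of $q\Z^2$ of length $O(H)$. A given $y\neq0$ lies in $L_t$ for at most $\gcd(y,n')$ values of $t$, and $(t,y)$ determines $h$. So the number of possible pairs $(t,h)$ with $h\neq0$ is
$$
\ll\sum_{q\mid n'}H(1+K^2/q)\ll HK^2\LL.
$$
For good $h$, the equation $hb_k=s$ has $O(T)$ solutions $b_k$ in a square of side $K$. Each triple $(t,h,b_k)$ has probability $O(n^{-1}K^{-4})$, and $nK^2=H^2$. Hence the probability that $h$ is good and $hb_k=s$ is $O(T\LL/H)$. Therefore
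$$
\E|r(a\,hb_k)|\ll\frac{H\LL^{O(1)}}T+\frac{T\LL}H\sum_s|r(s)|.
$$
By the Cauchy--Schwarz inequality and Parseval's identity, $\sum|r(s)|\ll H^{1/2}\|\hat\phi\|_\infty\|\phi\|_2$. This is a negligible multiple of $H^2$. Since $\omega$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{p:flat}
If all $\phi_{ik}\ll\LL^{O(1)}$ and one of them is flat, then $\mathcal A(\phi)$ is negligible.
\end{prop}

\begin{proof}
Let $\phi_{ik}$ be flat, and take $i'$ and $v$ from Lemma \ref{l:E}(iii). Replace $V$ by $V+v\mu$ and average over the rows $\mu\in\Z^2\cap[1,K]^2$. Only rows $i$ and $i'$ are affected. Since $n^{-1/2}B'$ is well conditioned, only the terms with $|V|\ll K$ contribute. Thus
$$
\mathcal A(\phi)\ll\LL^{O(1)}\max_V\E|\Psi_B(y,y')|,
$$
where $y,y'$ are rows $i,i'$ of $A_0+VB'$ and
$$
\Psi_B(y,y')=\E_\mu\prod_l\phi_{il}(y_l+v_i\,\mu b_l)\,\phi_{i'l}(y'_l+v_{i'}\,\mu b_l).
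$$
Given $t,B,V$, the pair $(y,y')$ determines $\Theta_i(A')^{\rm bot}$. So Proposition \ref{p:pairs} and the Cauchy--Schwarz inequality give
$$
\mathcal A(\phi)^2\ll\LL^{O(1)}H^{-2N}\,\E_{t,B}\sum_{y,y'\in\Z^N}\Psi_B(y,y')^2.
$$
The summand is nonnegative, so at the cost of a factor $\LL^{O(1)}$ we may let $B$ range over all of $\mathcal B_t$. Put $r_{il}(s)=\sum_y\phi_{il}(y)\phi_{il}(y+s)$. Expanding the square, we obtain
\begin{align*}
\sum_{y,y'}\Psi_B(y,y')^2&=\E_h\prod_lr_{il}(v_i\,hb_l)\,r_{i'l}(v_{i'}\,hb_l)\\
&\ll\LL^{O(1)}H^{2N-1}\,\E_h|r_{ik}(v_i\,hb_k)|.
\end{align*}
Lemma \ref{l:spread} completes the proof.
\end{proof}

\section{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $\alpha$ by $(\alpha+\alpha_0)/2$, and then put $\delta=\alpha_0-\alpha$. Since $\Delta_n(f)$ divides $\Delta_1(f)$, the number $W=\Delta_n(f)^2$ is bounded. By the Chinese remainder theorem there is a class $A^\circ$ modulo $W$, of determinant $n^N$, on which $f(A/n)$ has the same valuation as $\Delta_n(f)$ at each $p\mid W$. For $p\nmid nW$, call a matrix $A$ over $\F_p$ \emph{suitable} if $\det A=n^N$ and $f(A/n)\neq0$. Suitable matrices exist by the definition of $\Delta_n(f)$.

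\emph{The case $N\ge3$.} If $N$ is odd, take $m=1$. Then $\Phi=M$, and the variables in \eqref{eq:form} are $B$ and $U$.

If $N$ is even, take $m=2$. Given $B$, let $Y\le Y'$ be the two numbers in Lemma \ref{l:rows}, so that $Y\gg n$ and $YY'\gg n^3$. We choose
$$
(Y_1,Y_2,Q)=\begin{cases}(Y,Y',1)&\text{if }Y'\ge\sqrt n\,Y,\\ (Y',Y,n)&\text{otherwise,}\end{cases}\qquad S_1=Y_1/Q.
$$
In both cases \eqref{eq:Q} holds and $\sqrt n\ll S_1\ll Y_2/\sqrt n$. So the boxes for $C$ and $\mu$ have sides $\gg K=n^\delta$. The variables are now $B,C,\mu,U$.

We choose the variables in this order by Lemma \ref{l:sieve}, with $\kappa=N(\deg f+1)$. We sift up to $n^\eta$, where $\eta$ is $\delta/\kappa$ times a constant depending only on $N$. At each stage we keep two conditions: the choices agree with $A^\circ$ modulo $W$, and for each $p\le n^\eta$ with $p\nmid nW$ they extend modulo $p$ to a suitable matrix $A_p$. The polynomials $F_p$ for these primes are as follows.

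For $B$, let $\Delta(B)$ be the determinant of the matrix with rows $PB$ and $A_p^{\rm bot}$. Multiply its last row by $n^N/\Delta(B)$ to obtain a matrix $A(B)$ of determinant $n^N$. Put
$$
F_p(B)=\Delta(B)^{\deg f+1}f(A(B)/n).
$$
This is a polynomial of degree at most $\kappa$, divisible by $\Delta$, and nonzero at $P^{-1}A_p^{\rm top}$. Where it is nonzero, $B$ has full rank and $A(B)$ is suitable.

For $C$, keep the $U$ and $c$ of the current $A_p$, rescale $c$ so that $\det(CQ\,|\,c)=M$, and clear denominators in the same way. For $\mu$ and for $U$, take $F_p=f(A/n)$, with any later variable given its value in $A_p$. At all other primes $p\nmid W$, take for $F_p$ a maximal minor when choosing $B$ or $C$, and $1$ otherwise. By Lemma \ref{l:sieve}, every stage can be carried out, with $B$ and $C$ primitive.

The resulting $A$ satisfies \eqref{eq:A}. The entries of $PB$ are coprime, so $z=A/n$ has denominator $n$. The integer $n^{\deg f}f(z)$ is $O(n^{\deg f})$. It is not divisible by any $p\le n^\eta$ with $p\nmid nW$, and in particular it is nonzero. It has exactly $\delta_n(f)$ prime factors dividing $W$, and at most $\eta^{-1}\deg f+1$ prime factors above $n^\eta$. This gives the stated $r$.

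\emph{The case $N=2$.} Put $\ell=\lfloor n^{1/3}\rfloor$ and $v=(1,\ell)^{\mathsf T}$. Let $C$ be a primitive vector in the square of side $n^\delta$ centred at $xv$. The matrices with $Av=nC$ and $\det A=n^2$ are
$$
A=(nC-\ell c\,|\,c),\qquad\det(C\,|\,c)=n,
$$
so that $c=c_0+\mu C$ with $c_0$ integral. There is $x'\in\SL_2(\R)$ with $x'v=C$ and $|x'-x|\ll n^\delta/\ell\ll\epsilon$, and $nx'$ corresponds to a real value of $\mu$. A unit step in $\mu$ changes $A$ by $O(\ell^2)$. So \eqref{eq:A} holds for the integers $\mu$ in an interval of length $n^\delta$. We choose $C$ and $\mu$ as above, except that for $p\mid n$ we let $F_p(\mu)$ be a nonconstant coordinate of $c$. This ensures that $\den(A/n)=n$.

\emph{Optimality.} We use a trace obstruction; for related obstructions see \cite{Har,KV,Gao}. Let $g\in\SL_N(\Q)$, $q=\den(g^{-1})$ and $s=(4qn)^{-1/2}$, and put
$$
x_n=g\,\diag(e^s,e^{-s},1,\dots,1).
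$$
Suppose that $\alpha>1/2$ and $d(x_n,z)\le n^{-\alpha}$. Then $g^{-1}z=\exp Y$, where $Y$ has trace zero and $Y=\diag(s,-s,0,\dots,0)+o(s)$. Hence
$$
{\rm tr}(g^{-1}z)=N+\frac{1+o(1)}{4qn}.
$$
If $\den(z)=n$, the left side lies in $(qn)^{-1}\Z$, which is impossible for large $n$. Since $x_n\to g$, for each $n_0$ the open set of $x$ for which \eqref{eq:goal} is insoluble for some prime $n\ge n_0$ is dense. Baire's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Choose $\alpha<\alpha_1<\alpha_2$ in the permitted range. Each matrix entry is a submersion on $\SL_N(\R)$. So we can move $x$ by $O(n^{-\alpha_1})$ to make all its entries $\gg n^{-\alpha_1}$ in absolute value. We apply Section \ref{sec:average} to this point, with the exponent $\alpha_2$.

Lemma \ref{l:model} applies to each interval $I_{ik}/\nu_{ik}$, after a reflection if necessary. Let $\phi_{ik}$ be the indicator of $I_{ik}\cap\nu_{ik}\RR$, and let $\psi_{ik}$ be $\LL^2$ times the indicator of $I_{ik}\cap\pm\nu_{ik}\mathcal S$. Then $\phi_{ik}\le\psi_{ik}+g_{ik}$ with $g_{ik}$ flat.

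Use these inequalities in $\mathcal A$ one entry at a time; the other factors are always nonnegative. By Proposition \ref{p:flat}, each step introduces a negligible error. Lemma \ref{l:lower} therefore gives $\mathcal A(\psi)\gg\LL^{-N^2}$. So there is a matrix $A$ satisfying \eqref{eq:A} with $|A_{ik}|\in\nu_{ik}\mathcal S$ for all $i,k$. Since $A_{11}$ is coprime to $n$, the point $z=A/n$ has denominator $n$. Its distance from the original $x$ is $O(n^{-\alpha_1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We use the theorem of Green, Tao and Ziegler \cite{GT,GT2,GTZ} in the following form. Consider finitely many integral affine forms on $\Z^s$ with fixed, pairwise independent linear parts and constant terms $O(n)$. Suppose that no prime divides their product at every point. Then, in a ball of radius $\asymp n$ within $O(n)$ of the origin on which the forms are positive, they are simultaneously prime at $\gg n^s\LL^{-O(1)}$ points, for all large $n$.

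Shrink $\mathcal O$ so that every entry has constant sign on it. Let $W=2\prod_{p\le N^2}p$, let $\Gamma$ be the principal congruence subgroup of level $W$, and let $\mathfrak n$ be the space of strictly upper triangular matrices. By Moore's theorem \cite{Moore}, the group $1+\mathfrak n(\R)$ acts ergodically on $\SL_N(\R)/\Gamma$, so it has a dense orbit. Thus $(1+g^{-1}\mathfrak n(\R)g)\Gamma\gamma_0$ is dense for some $g\in\SL_N(\R)$, where $\gamma_0$ is as in Section \ref{sec:average}. Fix $\gamma\in\Gamma\gamma_0$ such that $(1+g^{-1}\mathfrak n(\R)g)\gamma$ meets $\mathcal O$. This is an open condition on $g$.

Consider the linear forms $Y\mapsto(g^{-1}Yg\gamma)_{ik}$ on $\mathfrak n$. The coefficient of $Y_{ab}$ is $(g^{-1})_{ia}(g\gamma)_{bk}$. The coefficients of $Y_{12},Y_{13},Y_{23}$ determine the ratios
$$
(g^{-1})_{i1}:(g^{-1})_{i2}\qquad\text{and}\qquad(g\gamma)_{2k}:(g\gamma)_{3k}.
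$$
For generic $g$ the first ratio distinguishes the indices $i$, and the second the indices $k$. So the forms are pairwise independent for $g$ in a nonempty Zariski open set.

For $p>N^2$ there is $g\in\SL_N(\F_p)$ for which no form vanishes. Indeed, take a column $v$ without zero entries which is not proportional to a column of $\gamma$. Take a row $u$ with $uv=0$ such that $u\gamma$ has no zero entry. As $N\ge3$, some $g\in\SL_N(\F_p)$ has last row $u$ and has $v$ as the first column of $g^{-1}$. Then every coefficient of $Y_{1N}$ is nonzero.

The entries of $\gamma$ are nonzero, since $\gamma\equiv\gamma_0\bmod3$. By weak approximation we can therefore choose $g\in\SL_N(\Q)$ which satisfies the two open conditions above and has the following property: at every $p>N^2$ dividing an entry of $\gamma$, the matrix $g$ is $p$-integral and no form vanishes modulo $p$. Put
$$
A=n\gamma+WY\gamma,\qquad Y\in g^{-1}\mathfrak n(\Q)g\cap\Mat_N(\Z).
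$$
Then $\det A=n^N$, and the $A_{ik}/\nu_{ik}$ are integral affine forms in $Y$.

If $p\mid W$, or if $p$ divides neither $n$ nor an entry of $\gamma$, all these forms are units modulo $p$ at $Y=0$. At the remaining primes, including $p=n$ when $n$ is large, their linear parts are nonzero modulo $p$, and $p>N^2$. So no prime divides their product at every point.

Finally, $A/n\in\mathcal O$ for $Y$ in a ball of radius $\asymp n$ within $O(n)$ of the origin. After adjusting signs, the theorem quoted above gives $\gg n^s\LL^{-O(1)}$ points at which all $|A_{ik}|/\nu_{ik}$ are prime, where $s=\dim\mathfrak n$. Only $O(n^{s-1})$ of them have $|A_{11}|=n$, and at the others $\den(A/n)=n$.
\end{proof}

\end{document}
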